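\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\tr}{tr}

\title{Uniqueness of cylindrical tangent cones for capillary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a class of cylindrical tangent cones $\CC\times\R^k$, at singular points on the contact line of a capillary drop, are unique and are approached at a power rate. The class contains singular minimizing cones for every contact angle. At angles close to, but different from, a right angle it contains the capillary deformations of all area-minimizing quadratic cones. This includes the cones in $\R^8$, whose cylinders have non-integrable Jacobi fields at a right angle. We show that changing the angle removes these fields.
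\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^N$ be a smooth container and let $\theta:\partial\Omega\to(0,\pi)$ be a smooth function. The capillary energy of a set $E\subset\Omega$ is
\[
\cA(E)=\mathcal H^{N-1}(\partial^*E\cap\Omega)-\int_{\partial^*E\cap\partial\Omega}\cos\theta .
\]
We call $E$ an \emph{almost minimizer} if, for some $\Lambda$, we have $\cA(E)\le\cA(F)+\Lambda|E\triangle F|$ whenever $F\subset\Omega$ agrees with $E$ outside a sufficiently small ball. The main examples are drops of fixed volume minimizing the sum of $\cA$ and a gravitational energy. Suppose that $0\in\partial\Omega$ lies on the contact line of $E$. Subsequential limits of $\lambda E$ as $\lambda\to\infty$ are minimizing cones in a half-space, with contact angle $\theta(0)$. To describe the drop near $0$ one first has to know whether this limit depends on the subsequence.

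If one tangent cone is a flat wedge, then the drop is regular near $0$, by Taylor~\cite{Tay} in $\R^3$ and De Philippis--Maggi~\cite{DM15} in general. Chodosh--Edelen--Li~\cite{CEL} showed that the singular set has codimension at least $4$ in the interface, and at least $7$ when $\theta$ is close to $\pi/2$. Singularities do occur. Firester--Tsiamis--Wang~\cite{FTWcap} constructed capillary cones with bi-orthogonal symmetry for every angle, and proved that they are minimizing in a range of dimensions and angles. We write these cones as $\CC_{p,q}(\theta)$. They lie in a half-space of $\R^{p+q+2}$, they are invariant under $O(p)\times O(q+1)$, and at a right angle they are bounded by half of the cone over $S^p\times S^q$. Their products with $\R^k$ are the basic models for non-isolated singularities of the contact line.

For area-minimizing hypersurfaces without boundary, cones with smooth link are unique tangent cones by Allard--Almgren~\cite{AA} and Simon~\cite{Sim83}. Simon~\cite{Sim94} treated a class of cylinders, among them those over $C(S^p\times S^q)$ with $p+q\ge7$. When $p+q=6$ the cylinder has degree one Jacobi fields that are not integrable. Here uniqueness is due to Sz\'ekelyhidi~\cite{Sz} for $C(S^3\times S^3)\times\R$, to Firester--Tsiamis--Wang~\cite{FTWcyl} for $C(S^2\times S^4)\times\R$, and to Lihn~\cite{Lihn} for $C(S^3\times S^3)\times\R^k$. By reflection these results apply to minimizers meeting a flat wall at a right angle. For other angles we know of no earlier uniqueness theorem for a specific cone with non-isolated singularities. We prove the following.

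\begin{thm}\label{thm:main}
Let $E$ be an almost minimizer, let $0\in\partial\Omega$, and write $\theta=\theta(0)$. Suppose that $\CC_{p,q}(\theta)\times\R^k$ is a tangent cone of $E$ at $0$ for some $k\ge0$, and that one of the following holds:
\begin{itemize}
\item[(i)] $\theta\in(0,\pi/2)$ is arbitrary, $p=1$ and $q\ge q_0(\theta)$;
\item[(ii)] $p,q\geq 1$, $p+q\ge7$ and $|\theta-\pi/2|<\epsilon(p,q)$;
\item[(iii)] $(p,q)\in\{(2,4),(3,3),(4,2)\}$ and $0<|\theta-\pi/2|<\epsilon$.
\end{itemize}
Then $E$ has no other tangent cone at $0$, and for some $\alpha>0$
\[
\big|\big(\lambda E\,\triangle\,(\CC_{p,q}(\theta)\times\R^k)\big)\cap B_1\big|=O(\lambda^{-\alpha})\quad\text{as }\lambda\to\infty .
\]
\end{thm}

Passing to complements replaces $\theta$ by $\pi-\theta$, so every contact angle is covered in sufficiently high dimensions. The cones in the theorem are constructed directly in Sections~\ref{sec:right} and~\ref{sec:axial}. Case (iii) concerns the lowest dimension in which singularities occur at these angles. The power rate there comes from Lemma~\ref{lem:detune}, which shows that the lowest degree of a Jacobi field moves away from $-2$ to first order in $\theta-\pi/2$.

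We deduce Theorem~\ref{thm:main} from a general criterion. It asks for a strict form of minimality of $\CC$, together with the capillary analogues of the assumptions on Jacobi fields in~\cite{Sim94}.

\begin{thm}\label{thm:general}
Let $\CC$ be a regular capillary cone satisfying Conditions $(*)$ in Section~\ref{sec:Jacobi}. If $\CC\times\R^k$ is a tangent cone of an almost minimizer at $0\in\partial\Omega$, then it is the only one, and the rescalings converge to it at a power rate.
\end{thm}

The decay estimate is uniform, so it also gives information about the singular set. The density $\Theta$ below is defined in Section~\ref{sec:notation}.

\begin{cor}\label{cor:structure}
In the setting of Theorem~\ref{thm:general}, suppose that $\Omega$ is a half-space, $\theta$ is constant and $E$ is minimizing. Then near $0$ the set $\{z\in\partial\Omega:\Theta(z)\ge\Theta(0)\}$ is contained in a $k$-dimensional $C^{1,\alpha}$ submanifold.
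\end{cor}

Away from the axis $\{0\}\times\R^k$ the drop is described by a Jacobi field with a Robin boundary condition. The issue is to show that this description also controls the drop near the axis. We use a supremum distance defined by a homogeneous foliation, and a non-concentration estimate for it proved with barriers. This technique is due to Sz\'ekelyhidi~\cite{Sz}; see also Edelen--Sz\'ekelyhidi~\cite{ES}. In those papers the leaves are minimal, and barriers are built as graphs over them. We use leaves that are strict barriers for both the mean curvature and the contact angle. Their normal field is a quantitative subcalibration, as in De Philippis--Paolini~\cite{DP} and De Philippis--Maggi~\cite{DM14}. The strictness absorbs the errors coming from a cutoff function, from the curvature of the container and from the variation of the angle. Non-concentration then follows from a single energy comparison, which needs no regularity of the contact line.

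The paper is organized as follows. Section~\ref{sec:Jacobi} states Conditions $(*)$ and proves a Liouville theorem for Jacobi fields. Section~\ref{sec:nonconc} contains the non-concentration estimate, and in Section~\ref{sec:mainarg} we prove Theorem~\ref{thm:general} and Corollary~\ref{cor:structure}. We verify Conditions $(*)$ for cases (ii) and (iii) of Theorem~\ref{thm:main} in Section~\ref{sec:right}, and for case (i) in Section~\ref{sec:axial}.

\subsection{Notation and conventions}\label{sec:notation}
\begin{itemize}
\item $N=n+1+k$, and points are $z=(x,y)\in\R^{n+1}\times\R^k$ with $x=(x_0,\dots,x_n)$. We set $r=|x|$ and $\rho=|z|$.
\item $\HH=\{x_0>0\}$. We call $\partial\HH$ the wall, and $e_0$ is its inward normal. The \emph{interface} of $E\subset\HH$ is the closure of $\partial^*E\cap\HH$.
\item $G$ is the group of orthogonal maps of $\R^N$ preserving $\HH$.
\item From now on $\theta$ is a constant. We write $\cA_{g,\vartheta}$ for the capillary energy in $\HH$ with respect to a smooth metric $g$ and a smooth angle function $\vartheta$, and $\cA$ for the Euclidean energy with angle $\theta$.
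\item For a ball $B$ and small $\eta\ge0$, we say that $E\in\cM_\eta(B)$ if there are $g,\vartheta$ with $\|g-g_{\mathrm{Euc}}\|_{C^1(B)}+\|\vartheta-\theta\|_{C^1(B)}\le\eta$ such that
\[
\cA_{g,\vartheta}(E)\le\cA_{g,\vartheta}(F)+\eta|E\triangle F|
\quad\text{for all }F\subset\HH\text{ with }E\triangle F\Subset B .
\]
The energies are computed on a bounded neighborhood of $E\triangle F$.
\end{itemize}

Given an almost minimizer $E$, we flatten $\partial\Omega$ by a diffeomorphism tangent to the identity at $0$. This affects neither the tangent cones nor a rate $\lambda^{-\alpha}$ with $\alpha<1$. Then for each fixed ball $B$ we have $\lambda E\in\cM_{C/\lambda}(B)$ when $\lambda$ is large.

We use the following standard facts. See~\cite{DM15} for the first two, and \cite{KT,CEL} for the monotonicity formula in the third.
\begin{itemize}
\item[(F1)] If $E_l\in\cM_{\eta_l}(B)$ and $\eta_l\to0$, then a subsequence converges in $L^1_{loc}$, and in energy, to some $E\in\cM_0(B)$. By the density estimates, on compact subsets $E_l\triangle E$ eventually lies in any given neighborhood of the interface of $E$, up to a null set.
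\item[(F2)] Near any point where the interface of $E$ is smooth up to the wall, the interfaces of the $E_l$ are single sheets converging to it in $C^1$.
\item[(F3)] If $E\in\cM_0$ and $z\in\partial\HH$, then $s^{1-N}\cA(E;B_s(z))$ is nondecreasing in $s$, and it is constant only if $E$ is a cone with vertex $z$. Its limit as $s\to0$ is $\Theta(z)$. For an almost minimizer monotonicity holds up to an error $O(s)$, and so all blow-up limits are minimizing cones.
\end{itemize}

\section{Jacobi fields on $\CC\times\R^k$}\label{sec:Jacobi}
In this section we state our assumptions on the cone, and classify the Jacobi fields of almost linear growth. A \emph{regular capillary cone} is an open cone $\CC\subset\{x_0>0\}\subset\R^{n+1}$ whose interface is singular at the origin, and elsewhere is a smooth minimal hypersurface satisfying $\nu\cdot e_0=\cos\theta$ on the wall. Here $\nu$ is the outer unit normal. Let $\Sigma$ be the link of the interface. We set $V=\CC\times\R^k$, and write $\Gamma$ for the part of the interface of $V$ where $r>0$.

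Let $A=\nabla\nu$, and let $\nn$ be the outer conormal, so that
\begin{equation}\label{eq:e0}
e_0=\cos\theta\,\nu-\sin\theta\,\nn
\end{equation}
along the wall. Consider a variation that is tangent to the wall and has normal component $f$. The mean curvature changes at the rate $-Lf$, and $\nu\cdot e_0$ changes along the wall at the rate $\sin\theta\,\mathcal Bf$, where
\[
Lf=\Delta f+|A|^2f,\qquad \mathcal Bf=\partial_\nn f-\cot\theta\,A(\nn,\nn)f .
\]
A \emph{Jacobi field} is a solution of $Lf=0$, $\mathcal Bf=0$. Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $-(\Delta_\Sigma+|A|^2)$ with boundary condition $\mathcal B\phi=0$, and let $\phi_j$ be orthonormal eigenfunctions. Then $r^\beta\phi_j$ is a Jacobi field when $\beta(\beta+n-2)=\lambda_j$. We denote the two roots by $\beta_j$ and $2-n-\beta_j$, with $\beta_j$ the larger one. They are real under (a) below, by Lemma~\ref{lem:roots}.

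\bigskip
\noindent{\bf Conditions $(*)$}
\begin{itemize}
\item[(a)] There is a function $T(x)$, homogeneous of degree $a>1$, which is smooth with $\nabla T\ne0$ on $\{x_0\ge0\}\setminus\{0\}$. Its zero set is the interface of $\CC$, and $\CC=\{T<0\}$. For some $c>0$ the field $X=\nabla T/|\nabla T|$ satisfies
\begin{align}
\sgn(T)\dv X&\ge c\,r^{-a-1}|T| &&\text{in }\{x_0>0\},\label{eq:sub1}\\
\sgn(T)(X\cdot e_0-\cos\theta)&\ge c\,r^{-a}|T| &&\text{on }\{x_0=0\}.\label{eq:sub2}
\end{align}
\item[(b)] The homogeneous Jacobi fields on $\CC$ of degrees $0$ and $1$ are induced by the translations and rotations, respectively, that preserve the half-space.
\item[(c)] No $\beta_j$ is a negative integer.
\end{itemize}

\bigskip
By the usual subcalibration argument~\cite{DP}, Condition (a) implies that $\CC$ and $V$ are minimizing. We assume Conditions $(*)$ until the end of Section~\ref{sec:mainarg}, and view $T$ as a function on $\HH$ independent of $y$.

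\begin{lemma}\label{lem:roots}
The numbers $\beta_j$ are real and greater than $-\frac{n-2}2$. Moreover $2-n-\beta_j<1-a$ for all $j$, and $a<n-1$.
\end{lemma}
\begin{proof}
The level sets of $T$ form a variation of the cone with normal component $\chi=|\nabla T|^{-1}$, which is homogeneous of degree $1-a$. Differentiating \eqref{eq:sub1} and \eqref{eq:sub2} at the zero level gives $L\chi<0$ and $\mathcal B\chi>0$. Multiplying $L\chi$ by $\phi_1\ge0$ and integrating by parts on $\Sigma$, we get
\[
(1-a)(n-1-a)<\lambda_1 .
\]
So the two roots for $\lambda_1$ are real, and $1-a$ lies strictly between them. The same then holds for each $\lambda_j$. Translations along the wall give nonzero Jacobi fields of degree $0$. Hence $\beta_1\le0$, and so $1-a>2-n$.
\end{proof}

Since $\beta_j\to\infty$, we can fix $\alpha\in(0,1)$ such that for all $j$ and all integers $i\ge0$
\begin{equation}\label{eq:alpha}
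|\beta_j+i-1|\le\alpha\quad\text{implies}\quad\beta_j+i=1 .
\end{equation}

\begin{prop}\label{prop:Liouville}
Let $f$ be a Jacobi field on $\Gamma$ satisfying
\begin{equation}\label{eq:growth}
|f|\le Cr^{1-a}\rho^a\max\{\rho^\alpha,\rho^{-\alpha}\}.
\end{equation}
Then $f(z)=Bz\cdot\nu(z)$ for some $B$ in the Lie algebra of $G$.
\end{prop}
\begin{proof}
Fix $j$ and let $u(r,y)=\int_\Sigma f(r\omega,y)\phi_j(\omega)\,d\omega$. The functions $f$ and $\phi_j$ satisfy the same boundary condition, so
\begin{equation}\label{eq:mode}
u_{rr}+\frac{n-1}ru_r+\Delta_yu-\frac{\lambda_j}{r^2}u=0 .
\end{equation}
By \eqref{eq:growth} and interior estimates, $|u|+r|\nabla u|\le Cr^{1-a}(1+\rho)^{a+1}$.

We first show that $u$ is a polynomial in $y$. Let $Z$ be either of the modified Bessel functions $I,K$ of order $\beta_j+\frac{n-2}2$. For $\psi\in C_c^\infty(\R^k\setminus\{0\})$ the function
\[
v(r,y)=r^{-\frac{n-2}2}\int\psi(\xi)Z(|\xi|r)e^{i\xi\cdot y}\,d\xi
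\]
solves \eqref{eq:mode} and decays rapidly in $y$. Therefore
\[
r^{n-1}\int_{\R^k}(uv_r-vu_r)\,dy
\]
does not depend on $r$. For $Z=K$ it tends to zero as $r\to\infty$, since $K$ decays exponentially. For $Z=I$ it is $O(r^{n-1+\beta_j-a})$ as $r\to0$, and this exponent is positive by Lemma~\ref{lem:roots}. So the integral vanishes in both cases.

The Wronskian of $I$ and $K$ is nonzero. Thus at any given $r$ we can add two such functions to arrange that $v=0$, while the Fourier transform of $v_r$ is any element of $C_c^\infty(\R^k\setminus\{0\})$. It follows that the Fourier transform of $u(r,\cdot)$ is supported at the origin. Hence $u$ is a polynomial in $y$, of degree at most $a+1$.

Suppose that $u\ne0$. Let $i$ be its degree, and let $b(r)\not\equiv0$ be the coefficient of a monomial of degree $i$. Then $b$ solves \eqref{eq:mode}. Taking finite differences of $u$ in $y$ with step $1$ shows that $b=O(r^{1-a})$ as $r\to0$. By Lemma~\ref{lem:roots}, $b$ is therefore a multiple of $r^{\beta_j}$. Finite differences with step $r$ give
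\[
|b(r)|\le Cr^{1-i}\max\{r^\alpha,r^{-\alpha}\}\quad\text{for all }r>0 .
\]
So $\beta_j=1-i$ by \eqref{eq:alpha}, and Condition (c) forces $i\le1$. If $i=0$, then $u$ is a multiple of $r$. If $i=1$, then $\beta_j=0$ and the top degree part of $u$ is a linear function of $y$. This is itself a solution with the same bounds, and the same argument shows that the remainder vanishes.

By Condition (b) we now have $f=B_0x\cdot\nu+\sum_i y_i\,b_i\cdot\nu$. Here $B_0$ generates a rotation of $\R^{n+1}$ fixing $e_0$, and each $b_i\in\R^{n+1}$ is tangent to the wall. The field $y_i\,b_i\cdot\nu$ is induced by the infinitesimal rotation $y_ib_i-(b_i\cdot x)\partial_{y_i}$, which also fixes $e_0$.
\end{proof}

\section{Non-concentration}\label{sec:nonconc}
We now define the distance of a set from $V$, and show that it cannot be concentrated near the axis.

\begin{definition}
For $E\subset\HH$ and $U\subset\R^N$, let $D(E;U)$ be the essential supremum of $\rho^{-a}|T|$ on $(E\triangle V)\cap U$. It is zero if this set is null.
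\end{definition}

This quantity is invariant under simultaneous scaling of $E$ and $U$, and it is bounded by a constant depending only on $T$. Let $G_V\subset G$ be the stabilizer of $V$. For $R,R'\in G$ we set $\dist(R,R')=\min_{S\in G_V}|R-R'S|$, which defines a metric on the set of cones $RV$.

\begin{lemma}\label{lem:dist}
There is a constant $C$ with the following properties.
\begin{itemize}
\item[(i)] If $U\subset B_4$, then $|(E\triangle V)\cap U|\le CD(E;U)$.
\item[(ii)] If $U$ is $G$-invariant, then $D(R^{-1}E;U)$ is continuous in $R\in G$, and
\[
D(R^{-1}E;U)\le C\big(D(R'^{-1}E;U)+\dist(R,R')\big).
\]
\item[(iii)] If $R\in G$, and $z'\in\partial\HH$ with $|z'|\le1$, then
\[
\dist(R,\mathrm{Id})+r(z')\le C\,|(V\triangle(z'+RV))\cap B_2| .
\]
\end{itemize}
\end{lemma}
\begin{proof}
The function $|T|$ is comparable to $r^{a-1}\dist(z,\Gamma)$. So the part of $(E\triangle V)\cap U$ where $s\le r\le2s$ has volume at most $Cs^{n+1-a}D(E;U)$. Summing over dyadic $s$ and using $a<n-1$ gives (i).

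Let $z\in(R^{-1}E)\triangle V$. Then either $Rz\in E\triangle V$, or $T(z)T(Rz)\le0$. We also have $|T(Rz)-T(z)|\le C|R-\mathrm{Id}|\rho^a$. Therefore
\[
D(R^{-1}E;U)\le D(E;U)+C|R-\mathrm{Id}| .
\]
Each $S\in G_V$ preserves $r$ and the distance to $\Gamma$, so $D(S^{-1}E;U)\le CD(E;U)$. These two inequalities imply (ii).

In (iii) the right hand side is continuous. If it vanishes, then $z'$ is a singular point of $V$, so $r(z')=0$, and then $RV=V$. By compactness we may therefore assume that the left hand side is small. After translating in $y$ and replacing $B_2$ by $B_1$, we can take $z'=(b,0)$ and $R=e^B$. Here $b,B$ are small, and $B$ is orthogonal to the Lie algebra of $G_V$. On compact subsets of $\Gamma$, the normal displacement between the two interfaces is
\[
(b+Bz)\cdot\nu+O(|b|^2+|B|^2).
\]
The linear map $(b,B)\mapsto(b+Bz)\cdot\nu$ is injective. Indeed the two terms have different degrees, $\CC$ has no translational symmetry, and $Bz\cdot\nu\equiv0$ implies $e^{tB}\in G_V$. The map remains injective after restriction to a large compact subset of $\Gamma\cap B_1$. Integrating over this subset gives (iii).
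\end{proof}

Let $U_0=\{1/2<\rho<2\}$ and $U'=\{1/4<\rho<4\}$. The following is the capillary counterpart of the non-concentration estimates in~\cite{Sz,ES}.

\begin{prop}\label{prop:nonconc}
For every $\gamma\in(0,1)$ there is an $r_0>0$ such that every $E\in\cM_\eta(B_4)$, with $\eta$ small, satisfies
\begin{equation}\label{eq:nonconc}
D(E;U_0)\le D(E;U'\cap\{r>r_0\})+\gamma D(E;U')+\eta .
\end{equation}
\end{prop}
\begin{proof}
Fix $\zeta\in C_c^\infty(U')$ with $0\le\zeta\le\rho^{-a}$, and $\zeta=\rho^{-a}$ on $U_0$. Let $t$ be larger than the right hand side of \eqref{eq:nonconc}, and set $W=E\cap\{\zeta T>t\}$. We will show that $|W|=0$ for almost every such $t$. The same argument applies to $\HH\setminus E$, with angle $\pi-\theta$ and function $-T$, and together these prove \eqref{eq:nonconc}.

Since $W\subset E\setminus V$, the choice of $t$ shows that up to a null set $W$ lies in
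\[
K=\{\rho^a\zeta\ge\gamma,\ r\le r_0,\ \zeta T\ge t\}.
\]
This is a compact subset of $\overline\HH$ disjoint from the axis. On $K$ put $\sigma=r^{-a}T$. This function is positive and bounded, and
\begin{equation}\label{eq:etasigma}
\eta<t\le4^aT\le C\sigma r .
\end{equation}

\bigskip
\noindent{\em Step 1.} We show that the level sets of $\zeta T$ are barriers in $K$. Their normal has the direction of $Z=\nabla T+T\nabla\log\zeta$. We have
\[
|Z-\nabla T|\le C_\gamma\sigma r^a,\qquad C^{-1}r^{a-1}\le|\nabla T|\le Cr^{a-1},\qquad|\nabla^2T|\le Cr^{a-2}.
\]
If $v$ is a unit vector orthogonal to $Z$, then $|v\cdot\nabla T|\le C_\gamma T$, and therefore
\[
|v\cdot\nabla_vZ-\nabla^2T(v,v)|\le C_\gamma T .
\]
The divergence of $Z/|Z|$ is $|Z|^{-1}$ times the trace of $\nabla Z$ over $Z^\perp$. It follows that for small $r_0$
\begin{equation}\label{eq:Xerror}
\Big|\frac Z{|Z|}-X\Big|\le C_\gamma\sigma r,\qquad
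\Big|\dv\frac Z{|Z|}-\dv X\Big|\le C_\gamma\sigma .
\end{equation}
Let $\tilde X$ be the normalized $g$-gradient of $\zeta T$, and let $\tilde e_0$ be the inward $g$-unit normal to the wall. Passing from the Euclidean metric to $g$ changes the two quantities in \eqref{eq:Xerror} by at most $C\eta$ and $C\eta/r$. By \eqref{eq:etasigma}, these errors are of the size already allowed. Thus \eqref{eq:sub1} and \eqref{eq:sub2} give, for $r_0$ small depending on $\gamma$,
\begin{equation}\label{eq:barrier}
\begin{aligned}
\dv_g\tilde X&\ge c\sigma r^{-1}-C_\gamma\sigma>2\eta&&\text{on }K,\\
g(\tilde X,\tilde e_0)-\cos\vartheta&\ge c\sigma-C_\gamma\sigma r>0&&\text{on }K\cap\partial\HH .
\end{aligned}
\end{equation}

\bigskip
\noindent{\em Step 2.} We compare $E$ with $E\setminus W$. For almost every $t$ the reduced boundary of $W$ consists, up to a null set, of three pieces:
\begin{itemize}
\item the part $P_1$ of $\partial^*E\cap\HH$ where $\zeta T>t$;
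\item the slice $P_2$ of $E$ by $\{\zeta T=t\}$, where the outer normal is $-\tilde X$;
\item a subset $P_3$ of the wall, where the outer normal is $-\tilde e_0$.
\end{itemize}
Using the measures defined by $g$, and the divergence theorem, we get
\[
\begin{aligned}
\cA_{g,\vartheta}(E)-\cA_{g,\vartheta}(E\setminus W)&=\mathrm{Area}(P_1)-\mathrm{Area}(P_2)-\int_{P_3}\cos\vartheta\\
&\ge\int_W\dv_g\tilde X+\int_{P_3}\big(g(\tilde X,\tilde e_0)-\cos\vartheta\big).
\end{aligned}
\]
If $|W|>0$, then by \eqref{eq:barrier} this exceeds $\eta|W|$, contradicting $E\in\cM_\eta(B_4)$.
\end{proof}

\section{The main argument}\label{sec:mainarg}
We next combine the two previous sections to prove Theorem~\ref{thm:general}. For $j\in\mathbf Z$ let $U_j=2^{-j}U_0$, and define
\[
d_j(E)=\min_{R\in G}D(R^{-1}E;U_j).
\]
Let $R_j$ attain the minimum. Parts (i) and (iii) of Lemma~\ref{lem:dist}, rescaled to the annulus $U_j\cap U_{j+1}$, give
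\begin{equation}\label{eq:chain}
\dist(R_j,R_{j+1})\le C(d_j(E)+d_{j+1}(E)).
\end{equation}

We first record how Jacobi fields arise. Since $\Gamma$ meets the wall transversally, near $\Gamma$ there is a smooth vector field $Y$ which is tangent to the wall and satisfies $Y\cdot\nabla T=1$. Its flow gives coordinates $(w,t)$ with $w\in\Gamma$ and $t=T$. If $E_l\in\cM_{\eta_l}$ converge to $V$ and $\eta_l\to0$, then by (F2) their interfaces are graphs $t=h_l(w)$ over compact subsets of $\Gamma$, with $h_l\to0$ in $C^1$.

\begin{lemma}\label{lem:linear}
In this situation, suppose that $\delta_l\to0$, that $\eta_l=o(\delta_l)$, and that $h_l/\delta_l$ is locally uniformly bounded. Then a subsequence of $h_l/\delta_l$ converges locally uniformly on $\Gamma$, up to the wall, to $|\nabla T|f$, where $f$ is a Jacobi field.
\end{lemma}
\begin{proof}
In our coordinates the energy of a graph has the form
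\[
\cA(h)=\int_\Gamma F(w,h,\nabla h)+\int_{\partial\Gamma}F_0(w,h),
\]
with $F,F_0$ smooth and $F$ uniformly convex in $\nabla h$ for small gradients. Its first variation vanishes at $h=0$. Let $\varphi$ be supported in a fixed compact set. By almost minimality and the bounds on $g,\vartheta$, the first variation at $h_l$ in the direction $\varphi$ is at most $C\eta_l\|\varphi\|_{W^{1,1}}$ in absolute value.

Subtracting the two, we find that $h_l/\delta_l$ is a weak solution of a linear conormal problem in divergence form, with data of size $O(\eta_l/\delta_l)$ in $L^\infty$. The coefficients converge uniformly to those of the second variation of $\cA$ at $0$. The Caccioppoli inequality and the De Giorgi--Nash estimates up to the boundary give uniform local $W^{1,2}$ and H\"older bounds. A subsequential limit $h$ therefore solves the linearized equation. This says that the normal displacement $f=h/|\nabla T|$ is a Jacobi field.
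\end{proof}

Uniqueness will follow from the next inequality, which takes the place of a three annulus lemma.

\begin{prop}\label{prop:decay}
There is an integer $J$ with the following property. If $E\in\cM_\eta(B_{2^{J+2}})$ and $d_0(E)\le1/J$, then
\[
d_0(E)\le\frac12\max_{|i|\le J}2^{-\alpha|i|}d_i(E)+J\eta .
\]
\end{prop}
\begin{proof}
Otherwise there are $E_l\in\cM_{\eta_l}(B_{2^{l+2}})$ for which $\delta_l=d_0(E_l)$ satisfies
\[
l\eta_l<\delta_l\le1/l,\qquad d_i(E_l)\le2^{1+\alpha|i|}\delta_l\quad\text{for }|i|\le l .
\]
After a rotation we can assume that $R_0=\mathrm{Id}$. Summing \eqref{eq:chain} gives $\dist(R_i,\mathrm{Id})\le C2^{\alpha|i|}\delta_l$. So by Lemma~\ref{lem:dist}(ii)
\begin{equation}\label{eq:allscales}
D(E_l;U_i)\le C2^{\alpha|i|}\delta_l\quad\text{for }|i|\le l .
\end{equation}
In particular $E_l\to V$, and Lemma~\ref{lem:linear} produces a Jacobi field $f$ on all of $\Gamma$. By \eqref{eq:allscales} it satisfies \eqref{eq:growth}. Proposition~\ref{prop:Liouville} then gives $f=Bz\cdot\nu$.

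Let $E_l'=e^{-\delta_lB}E_l$. These sets belong to $\cM_{\eta_l}(B_4)$, and $D(E_l';U')\le C\delta_l$. Away from the axis we have
\[
T(e^{-\delta_lB}z)=T(z)-\delta_l\nabla T\cdot Bz+O(\delta_l^2).
\]
Hence the graph functions of the $E_l'$ are $o(\delta_l)$ on compact subsets of $\Gamma$. Together with (F1), this shows that $D(E_l';U'\cap\{r>r_0\})=o(\delta_l)$ for each $r_0>0$. By Proposition~\ref{prop:nonconc}, for every $\gamma>0$
\[
\delta_l\le D(E_l';U_0)\le C\gamma\delta_l+o(\delta_l),
\]
where $C$ does not depend on $\gamma$. This is impossible for small $\gamma$.
\end{proof}

\begin{cor}\label{cor:isolated}
If $V'$ is a minimizing cone with $d_0(V')\le1/J$, then $V'=RV$ for some $R\in G$.
\end{cor}
\begin{proof}
Here $\eta=0$ and all the $d_i(V')$ are equal, so $d_0(V')\le\frac12d_0(V')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $d_j=d_j(E)$. Since $V$ is a tangent cone, (F1) shows that $\liminf_{j\to\infty}d_j=0$.

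We claim that $d_j\le1/J$ for all large $j$. If not, there are $j_l\to\infty$ with $d_{j_l}\le1/J<d_{j_l+1}$. By (F3), a subsequence of $2^{j_l}E$ converges to a minimizing cone $V'$. The function $d_0$ is lower semicontinuous under $L^1$ convergence, so $d_0(V')\le1/J$. Hence $V'=RV$ by Corollary~\ref{cor:isolated}. The sets $2^{j_l+1}E$ converge to the same cone, so $d_{j_l+1}\to0$ by (F1). This is a contradiction.

We can now apply Proposition~\ref{prop:decay} to $2^jE$, for all $j$ greater than or equal to some $j_1$. This gives
\begin{equation}\label{eq:recursion}
d_j\le\frac12\max_{|i-j|\le J}2^{-\alpha|i-j|}d_i+C2^{-j}.
\end{equation}
For $\epsilon>0$ let $\omega_j=2^{-\alpha j}+\epsilon$, and note that $\omega_i\le2^{\alpha|i-j|}\omega_j$. The number $Q=\sup_{j\ge j_1-J}d_j/\omega_j$ is finite, since the $d_j$ are bounded. The terms with $j<j_1$ are bounded independently of $\epsilon$. By \eqref{eq:recursion} the others are at most $Q/2+C$. So $Q$ is bounded independently of $\epsilon$, and letting $\epsilon\to0$ we obtain
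\[
d_j\le C2^{-\alpha j}.
\]
By \eqref{eq:chain} the cones $R_jV$ converge to a cone $R_\infty V$, and $\dist(R_j,R_\infty)\le C2^{-\alpha j}$. Parts (i) and (ii) of Lemma~\ref{lem:dist}, summed over annuli, now give
\begin{equation}\label{eq:rate}
|(E\triangle R_\infty V)\cap B_s|\le Cs^{N+\alpha}
\end{equation}
for small $s$. Since $V$ is a tangent cone, $R_\infty V=V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
Let $\mathcal S=\{z\in\partial\HH:\Theta(z)\ge\Theta(0)\}$. We claim that for some $j_1$ we have $d_j(E-z)\le1/J$ for all $j\ge j_1$ and all $z\in\mathcal S$ near $0$.

For each fixed large $j$, this inequality holds when $z$ is sufficiently close to $0$. So if the claim fails, there are $z_l\to0$ in $\mathcal S$ and $j_l\to\infty$ with
\[
d_{j_l}(E-z_l)\le1/J<d_{j_l+1}(E-z_l).
\]
For each $s>0$, monotonicity and $\Theta(z_l)\ge\Theta(0)$ imply that the density ratio at $z_l$ and radius $2^{-j_l}s$ tends to $\Theta(0)$. A subsequence of $2^{j_l}(E-z_l)$ therefore converges to a cone, and we reach a contradiction as before.

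It follows that \eqref{eq:rate} holds at each $z\in\mathcal S$ near $0$, with a cone $R_zV$ and with uniform constants. Let $P_z$ be the axis of $R_zV$. We apply Lemma~\ref{lem:dist}(iii) at the scale $|z-z'|$ and get, for $z,z'\in\mathcal S$ near $0$,
\[
|P_z-P_{z'}|\le C|z-z'|^\alpha,\qquad\dist(z'-z,P_z)\le C|z-z'|^{1+\alpha}.
\]
So near $0$ the set $\mathcal S$ is a graph over a subset of $P_0$, and Whitney's extension theorem extends it to a $C^{1,\alpha}$ graph.
\end{proof}

\section{The case of nearly right angles}\label{sec:right}
Here we construct the cones in cases (ii) and (iii) of Theorem~\ref{thm:main}, and prove the following.

\begin{prop}\label{prop:right}
In cases (ii) and (iii) the cone $\CC_{p,q}(\theta)$ satisfies Conditions $(*)$.
\end{prop}

Let $m=p+q=n-1$ and write $x=(x_0,x',x'')\in\R\times\R^p\times\R^{q+1}$. Define $t\in[0,\pi/2]$ by $|x''|=r\cos t$, and let $\tan^2t_0=p/q$. The cone over $S^p\times S^q$ is $\{t=t_0\}$, and $\CC_{p,q}(\pi/2)=\{t<t_0,\ x_0>0\}$. Its link has principal curvatures $\sqrt{q/p}$ and $-\sqrt{p/q}$, with multiplicities $p$ and $q$, so $|A|^2=m$.

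At a right angle $\mathcal B$ is the Neumann operator. The eigenfunctions are products of spherical harmonics that are even in $x_0$. For degrees $i,j$ the eigenvalue is
\[
\frac mp\,i(i+p-1)+\frac mq\,j(j+q-1)-m .
\]
Thus the eigenvalues not exceeding $m$ are as follows:
\begin{itemize}
\item $-m$, which is simple, with constant eigenfunction;
\item $0$, with the $n$ eigenfunctions $x_i',x_j''$, corresponding to translations;
\item $m$, with the $p(q+1)$ eigenfunctions $x_i'x_j''$, corresponding to rotations.
\end{itemize}
No eigenfunction with eigenvalue $m$ is invariant under $O(p)\times O(q+1)$. The implicit function theorem therefore gives a smooth family of invariant regular cones $\CC_{p,q}(\theta)$, for $\theta$ near $\pi/2$.

\subsection{The function $T$}
We begin with the quadratic cone in the whole space.

\begin{lemma}\label{lem:Lawson}
There is a function $T_0=r^a\tau(t)$, with $a>1$, which is smooth with nonzero gradient on $\R^{n+1}\setminus\{0\}$, has the sign of $t-t_0$, and satisfies \eqref{eq:sub1}.
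\end{lemma}
\begin{proof}
For $X=\sin\varphi(t)\,\partial_r+\cos\varphi(t)\,r^{-1}\partial_t$ we have
\begin{equation}\label{eq:divX}
\frac{r\dv X}{\sin\varphi}=n+(p\cot t-q\tan t)\cot\varphi-\varphi' .
\end{equation}
The right hand side equals a constant $\delta$ exactly when the graph of $\varphi$ is a trajectory of
\[
\dot t=-\sin\varphi,\qquad\dot\varphi=-(n-\delta)\sin\varphi-(p\cot t-q\tan t)\cos\varphi .
\]
After multiplication by $\sin t\cos t$ this system is smooth, and has saddles at $(0,-\pi/2)$ and $(\pi/2,\pi/2)$. It is odd about each saddle, so the unstable curves are odd graphs there.

Near the equilibrium $(t_0,0)$, the slope $s=\varphi/(t-t_0)$ satisfies
\[
\dot s=s^2-(n-\delta)s+2m+O(|t-t_0|)
\]
as long as it is bounded. Since $m\ge6$, for small $\delta$ the quadratic has two distinct roots greater than $1$. Let $a$ be the smaller one. Near $(t_0,0)$, a thin sector around the slope $a$ is forward invariant, and trajectories in it converge to $(t_0,0)$ with slope tending to $a$.

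Our quadratic cones are strictly minimizing; see Hardt--Simon~\cite[\S3]{HS} and Lin~\cite{Lin}. Thus on each side of the cone there is a smooth invariant minimal hypersurface, transverse to the rays from the origin, which approaches the cone at the slower of the two possible rates. In the phase plane, this says that for $\delta=0$ the two unstable curves remain in $\{0<|\varphi|<\pi\}$ and enter the sector above. By continuity the same holds for a small $\delta>0$, which we fix.

The two curves together form the graph of a function $\varphi\in C^1[0,\pi/2]$. It is smooth away from $t_0$, vanishes only at $t_0$, and has $\varphi'(t_0)=a$. Near $t_0$ we replace $\varphi$ by a smooth function, close to it in $C^1$, with the same value and derivative at $t_0$. The right hand side of \eqref{eq:divX} is then still at least $\delta/2$.

Finally we solve $\tau'/\tau=a\cot\varphi$. The right hand side has residue $1$ at $t_0$, so there is a smooth solution with a simple zero there and with the sign of $t-t_0$. It is even at both endpoints, so $T_0=r^a\tau$ is smooth away from the origin. Its gradient is a positive multiple of $X$, and $|\tau|$ is comparable to $|\sin\varphi|$. This gives \eqref{eq:sub1}.
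\end{proof}

\begin{lemma}\label{lem:rightT}
For $\theta$ near $\pi/2$, the cone $\CC_{p,q}(\theta)$ satisfies Condition (a).
\end{lemma}
\begin{proof}
On the unit hemisphere, a function that vanishes on $\{T_0=0\}$ and is small in $C^1$ is bounded by a small multiple of $|T_0|$. The same is true on the boundary of the hemisphere. We use this twice.

First let $T_1=e^{\epsilon x_0/r}T_0$. Its zero set is still minimal, so $T_1$ satisfies \eqref{eq:sub1} for small $\epsilon>0$. On the wall $\partial_0T_1=\epsilon T_1/r$, which gives \eqref{eq:sub2} for $\theta=\pi/2$.

Next choose diffeomorphisms $\Psi_\theta$ of the closed hemisphere, depending smoothly on $\theta$ and with $\Psi_{\pi/2}=\mathrm{Id}$, whose homogeneous extensions map $\CC_{p,q}(\theta)$ to $\CC_{p,q}(\pi/2)$. Let $T=T_1\circ\Psi_\theta$. The function $\dv X$, and the function $X\cdot e_0-\cos\theta$ on the wall, both vanish where $T=0$. After composition with $\Psi_\theta^{-1}$ they depend continuously on $\theta$ in $C^1$. So both inequalities persist for $\theta$ near $\pi/2$.
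\end{proof}

\subsection{The first eigenvalue}
If $m=6$ and $\theta=\pi/2$, then $\beta_1=-2$ and Condition (c) fails. The next computation shows that it does not fail at nearby angles. The boundary identity for $|A|^2$ in the proof is also used in~\cite{CEL}.

\begin{lemma}\label{lem:detune}
Let $\Sigma_0$ be the link for $\theta=\pi/2$. The first eigenvalue for $\CC_{p,q}(\theta)$ is
\[
\lambda_1=-m+\sqrt{\frac pq}\,\frac{|\partial\Sigma_0|}{|\Sigma_0|}\cot\theta+O(\cot^2\theta).
\]
\end{lemma}
\begin{proof}
Write $\epsilon=\cot\theta$ and $S=|A|^2$, and let $\kappa=A(\nn,\nn)$ on $\partial\Sigma$. Differentiating \eqref{eq:e0} along a vector $v$ tangent to $\partial\Sigma$ gives $A(\nn,v)=0$ and $\nabla_v\nn=\epsilon Av$. Let $v_i$ be principal directions tangent to $\partial\Sigma$, with curvatures $\kappa_i$. We differentiate $A(\nn,v)=0$ and use the Codazzi equation, and then $\tr A=0$. This gives
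\[
(\nabla_\nn A)(v_i,v_i)=\epsilon\kappa_i(\kappa-\kappa_i),\qquad(\nabla_\nn A)(\nn,\nn)=\epsilon S .
\]
Therefore
\[
\tfrac12\partial_\nn S=\epsilon(2\kappa S-\tr A^3).
\]
Now integrate Simons' identity $\frac12\Delta S=|\nabla A|^2+S(m-S)$ over $\Sigma$. Both $\nabla A$ and $S-m$ are $O(\epsilon)$, so
\[
\int_\Sigma(S-m)=-\epsilon\int_{\partial\Sigma}\Big(2\kappa-\frac{\tr A^3}m\Big)+O(\epsilon^2).
\]
The first eigenfunction is constant up to $O(\epsilon)$. So $\lambda_1$ agrees up to $O(\epsilon^2)$ with the Rayleigh quotient of a constant, and
\[
(\lambda_1+m)|\Sigma|=-\int_\Sigma(S-m)-\epsilon\int_{\partial\Sigma}\kappa+O(\epsilon^2)
=\epsilon\int_{\partial\Sigma}\Big(\kappa-\frac{\tr A^3}m\Big)+O(\epsilon^2).
\]
On $\Sigma_0$ we have $\kappa=\sqrt{q/p}$ and $\tr A^3=m(\sqrt{q/p}-\sqrt{p/q})$, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:right}]
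Condition (a) is Lemma~\ref{lem:rightT}. For $\theta$ near $\pi/2$ there is one eigenvalue near $-m$, there are $n$ near $0$, and there are $p(q+1)$ near $m$. All the others exceed $m$. Translations and rotations still provide $n$ and $p(q+1)$ independent eigenfunctions, with eigenvalues exactly $0$ and $m$. This proves (b), and shows that $\beta_1$ is the only negative $\beta_j$.

If $m\ge7$, then $\beta_1\in(-2,-1)$ at $\theta=\pi/2$, and hence at nearby angles. If $m=6$, then $\beta_1$ is close to $-2$, and by Lemma~\ref{lem:detune} it differs from $-2$ for small $\theta-\pi/2\ne0$. This proves (c).
\end{proof}

\section{The case of axially symmetric cones}\label{sec:axial}
It remains to treat case (i) of Theorem~\ref{thm:main}. We fix $\theta\in(0,\pi/2)$ and let $p=1$, so that $n=q+2$.

\begin{prop}\label{prop:axial}
For all sufficiently large $q$, the cone $\CC_{1,q}(\theta)$ satisfies Conditions~$(*)$.
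\end{prop}

\subsection{Construction of the cones}
Write $x=(x_0,x_1,x'')$, and let $w=(w_0,w_1)=\sqrt q\,(x_0,x_1)/r$. An $O(q+1)$-invariant hypersurface of the unit sphere is described by a curve in the disk $|w|<\sqrt q$. It is minimal exactly when the curve is a geodesic of
\[
g_q=\Big(1-\frac{|w|^2}q\Big)^q\Big(|dw|^2+\frac{(w\cdot dw)^2}{q-|w|^2}\Big).
\]
These are the rotational hypersurfaces studied by Otsuki~\cite{Ot}. As $q\to\infty$, the metrics $g_q$ converge smoothly on compact sets to $g_\infty=e^{-|w|^2}|dw|^2$.

For $h>0$, consider the geodesic through $(h,0)$ that is orthogonal to the $w_0$-axis. By Clairaut's relation it stays in a compact annulus, and it is a graph over the polar angle. So it contains a symmetric embedded arc in $\{w_0\ge0\}$ which meets $\{w_0=0\}$ transversally at both ends. The region enclosed by this arc defines a capillary cone, with some contact angle $\theta_q(h)$. The functions $\theta_q$ are continuous, and converge locally uniformly to $\theta_\infty$.

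The unit circle is a geodesic of $g_\infty$, so $\theta_\infty(1)=\pi/2$. As $h\to0$, the geodesic is locally a graph $w_0=hu(w_1)+o(h)$, where
\[
u''-w_1u'+u=0,\qquad u(0)=1,\quad u'(0)=0 .
\]
Every nonconstant term in the power series of $u$ is negative, so $u$ has a simple positive zero. Hence $\theta_\infty(h)\to0$.

It follows that there is an $h_0>0$ such that for all large $q$ we can find $h\in[h_0,1]$ with $\theta_q(h)=\theta$. Let $\sigma_q$ be the corresponding arc, and $\CC_{1,q}(\theta)$ the corresponding cone. The arcs $\sigma_q$ form a smoothly precompact family. To prove Proposition~\ref{prop:axial} we may therefore assume that they converge to a geodesic arc $\sigma$ of $g_\infty$, with contact angle $\theta$.

\subsection{The function $T$}
We verify Condition (a) by using the radial growth of area in high dimensions, as in Lawlor's criterion~\cite{Law}. Choose smooth functions $\tau^0_q$ on $\{w_0\ge0\}$, bounded in $C^3$ uniformly in $q$ and equal to $1$ outside a fixed compact set. We require that $\tau_q^0$ is negative exactly on the region enclosed by $\sigma_q$, and that $|\tau^0_q|\ge c\min\{1,\dist(w,\sigma_q)\}$. Let $\psi$ be a smooth function with $\psi(0)=0$ and $\psi'(0)=1$, which is constant on $[1,\infty)$. Define
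\[
\tau=e^{b\psi(w_0)}\tau^0_q,\qquad T=r^a\tau(w),
\]
where $b$ and then $a$ will be chosen large, and $q\ge a^2$. Then $\nabla T\ne0$. We compute on $\{r=1\}$.

Let $\nabla'T$ be the part of $\nabla T$ tangent to the wall. On the wall $\tau=\tau^0_q$, and
\[
\frac{\partial_0T-\cot\theta\,|\nabla'T|}{\sqrt q}
=b\tau+\Big[\partial_0\tau_q^0-\cot\theta\Big(\big(1-\tfrac{w_1^2}q\big)(\partial_1\tau_q^0)^2+\tfrac{a^2}q(\tau_q^0)^2\Big)^{1/2}\Big].
\]
The bracket is bounded, and it is Lipschitz near the endpoints of $\sigma_q$, with bounds independent of $a,b,q$. It vanishes at these endpoints, because the contact angle is $\theta$. So it is bounded by $C|\tau|$, and we fix $b=C+1$. The left hand side then has the sign of $T$, and its absolute value is at least $|T|$. If $X\cdot e_0=\cos\omega$, then
\[
\partial_0T-\cot\theta\,|\nabla'T|=|\nabla T|\frac{\sin(\theta-\omega)}{\sin\theta},
\]
and so \eqref{eq:sub2} follows.

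In the interior we have $|\nabla T|\dv X=\Delta T-\nabla^2T(X,X)$, where
\[
\Delta T=a(a+n-1)\tau+q\Delta\tau-\nabla^2\tau(w,w)-n\,w\cdot\nabla\tau .
\]
The operator norm of $\nabla^2T$ is at most $C(q+a\sqrt q+a^2)\le Cq$. Outside a fixed compact set $\tau=e^{b\psi(w_0)}$, so $w\cdot\nabla\tau$ and $\nabla^2\tau(w,w)$ are bounded. Therefore
\[
q^{-1}|\nabla T|\dv X=a\tau+\mathcal E(w),
\]
where $\mathcal E$ is bounded independently of $a$ and $q$. In a fixed neighborhood of $\sigma_q$ we have $|\nabla T|\ge c\sqrt q$, and there $\mathcal E$ is also uniformly Lipschitz in $w$. It vanishes on $\sigma_q$, since the cone is minimal. So $|\mathcal E|\le C|\tau|$, and taking $a=C+2$ gives \eqref{eq:sub1}.

\subsection{The Jacobi fields}
We separate variables using spherical harmonics of degree $l$ on $S^q$. For each $l$ we get a regular Sturm--Liouville problem on $\sigma_q$, with simple eigenvalues $\lambda_{l,0}<\lambda_{l,1}<\dots$. These problems differ only by the potential $l(l+q-1)|x''|^{-2}$. Since $|x''|\le1$,
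\begin{equation}\label{eq:steps}
\lambda_{l+1,i}\ge\lambda_{l,i}+2l+q .
\end{equation}
A Jacobi field of degree $\beta$ corresponds to the eigenvalue $\beta(\beta+q)$.

The limit arc $\sigma$ has Euclidean curvature $\kappa=w\cdot\nu>0$. We parametrize it by its normal $\nu=(\cos\vartheta,\sin\vartheta)$, with $|\vartheta|\le\theta$, and use primes for derivatives in $\vartheta$. With $\mathbf t=\nu'$ we have $w'=\kappa^{-1}\mathbf t$ and $w=\kappa\nu+\kappa'\mathbf t$. Hence
\begin{equation}\label{eq:arc}
\kappa''+\kappa=\kappa^{-1},\qquad w''=-\kappa^{-2}w .
\end{equation}
After division by $q$, the operator for $l=0$ converges to $-P$. In terms of the arclength $s$,
\[
Pu=u_{ss}-(w\cdot\mathbf t)u_s+\kappa^2u=\kappa^2(u''+u),
\]
and the boundary conditions are $u'=\pm\cot\theta\,u$ at $\vartheta=\pm\theta$. Let $\mu_0<\mu_1<\dots$ be the eigenvalues of $-P$. Then $\lambda_{l,i}/q\to l+\mu_i$ for each fixed $l,i$.

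\begin{lemma}\label{lem:Sturm}
We have $\mu_0=-1$, $\mu_1=0$ and $\mu_2>1$.
\end{lemma}
\begin{proof}
By \eqref{eq:arc}, $P\kappa=\kappa$. The function $\kappa$ satisfies the boundary conditions, because $w_0=\kappa\cos\vartheta-\kappa'\sin\vartheta$ vanishes at the ends. It is positive, so $\mu_0=-1$. The function $\sin\vartheta$ satisfies the boundary conditions, is annihilated by $P$, and has one zero. So $\mu_1=0$.

The next eigenfunction $u$ is even. The function $W=\kappa u'-\kappa'u$ is not identically zero, and it vanishes at $0$ and at $\theta$. It satisfies
\[
W'=-(\mu_2+1)\frac u\kappa,\qquad W''=-(\mu_2+1)\frac W{\kappa^2}.
\]
The function $v=w_0w_1$ is positive on $(0,\theta)$. Since $\theta<\pi/2$, Equation~\eqref{eq:arc} gives
\[
v''=-\frac{2v+2\sin\vartheta\cos\vartheta}{\kappa^2}<-\frac{2v}{\kappa^2}\quad\text{on }(0,\theta).
\]
Take an interval between consecutive zeros of $W$ in $[0,\theta]$, on which we may assume $W>0$. Integrating over it,
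\[
0\le\int(Wv''-vW'')<(\mu_2-1)\int\frac{vW}{\kappa^2}.
\]
So $\mu_2>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:axial}]
We have already verified (a). By Lemma~\ref{lem:Sturm} and \eqref{eq:steps}, for large $q$ the only eigenvalues that can be at most $q+1$ are
\[
\lambda_{0,0}=-q+o(q),\qquad\lambda_{0,1},\lambda_{1,0}=o(q),\qquad\lambda_{1,1},\lambda_{2,0}=q+o(q).
\]
The translation in $x_1$ gives an eigenfunction with $l=0$ and eigenvalue $0$, so $\lambda_{0,1}=0$. In the same way the translations in $x''$ give $\lambda_{1,0}=0$, and the rotations mixing $x_1$ with $x''$ give $\lambda_{1,1}=q+1$. In each case these fields span the corresponding eigenspace. By \eqref{eq:steps} we have $\lambda_{2,0}\ge q+2$, and this proves (b).

Again by \eqref{eq:steps}, $\lambda_{0,0}\le-q<1-q$, so $\beta_1<-1$. On the other hand $\beta_1\to-1$ as $q\to\infty$. So for large $q$ the only negative $\beta_j$ lies in $(-2,-1)$, which proves (c).
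\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:general} and Propositions~\ref{prop:right} and~\ref{prop:axial}.

\begin{remark}
We have not verified Conditions $(*)$ for every minimizing cone $\CC_{p,q}(\theta)$, and they should not be expected to hold for all of them. Firester--Tsiamis--Wang~\cite{FTWcap} describe a transition angle at which an axially symmetric cone in $\R^8$ is minimizing but not strictly minimizing. Our argument says nothing about the cylinders over such a cone.
\end{remark}

\end{document}
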